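# T-Systems and Y-Systems for Arbitrary Symmetrizable Cartan Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** T-systems and Y-systems for quantum affinizations have been known for tamely laced Cartan matrices. We define them for every symmetrizable generalized Cartan matrix $C$, which answers a question of Kuniba, Nakanishi and Suzuki. Every solution of the T-system gives a solution of the Y-system, and we determine exactly when the converse holds. We also prove that the $q$-characters of the Kirillov–Reshetikhin modules satisfy the T-system if and only if, for all adjacent $a,b$, one of $C_{ab},C_{ba}$ divides the other. This class contains all symmetric and all affine matrices. Outside it, no other choice of monomial term gives a valid T-system for these modules.

## 1 Introduction

The T-system of a quantum affine algebra is a family of quadratic relations among its Kirillov–Reshetikhin modules [Nj, H2]. Hernandez [H3] extended it to the quantum affinization $U_q(\hat{\mathfrak g})$ of a Kac–Moody algebra whose Cartan matrix is *tamely laced*, which means that $C_{ab}<-1$ implies $d_a=-C_{ba}=1$. For these matrices, Kuniba, Nakanishi and Suzuki [KNS] found the Y-systems and proved that their solutions are exactly those obtained from solutions of the T-systems. Nakanishi [Nk] realized the restricted systems in cluster algebras. The paper [KNS] ends by asking for the T and Y-systems of the remaining symmetrizable matrices.

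Here we construct both systems for every symmetrizable matrix, and we find the exact range of validity of the theorems of [KNS] and [H3]. Already for $A_1^{(1)}$ the relation takes a new form,
$$T^{(0)}_m(u-1)T^{(0)}_m(u+1)=T^{(0)}_{m-1}(u)T^{(0)}_{m+1}(u)+T^{(1)}_{m-1}(u)T^{(1)}_{m+1}(u).$$

The earlier proofs of T-systems control dominant monomials by a right-negativity argument, which is unavailable in general. We show instead that, in every symmetrizable type, a truncated $q$-character of a simple module is a cluster monomial as soon as its leading term is that of a cluster monomial. In finite type, the connection between T-systems and mutations that we use goes back to Hernandez and Leclerc [HL], and the simplicity of cluster monomials is known from [Q1, KKOP]. Our argument is independent of these results. It starts from Neguţ's residue description of simple modules [Ne1, Ne2].

Section 2 fixes notation. Section 3 defines the T-systems and states when the Kirillov–Reshetikhin modules satisfy them (Theorem 3.4). Section 4 defines the Y-systems and relates them to the T-systems (Theorem 4.3), and Section 5 treats the restricted systems (Theorem 5.2). Section 6 compares $q$-characters with cluster monomials (Theorem 6.3), and Section 7 deduces Theorem 3.4.

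## 2 Quantum affinizations and their $q$-characters

### 2.1 Cartan matrices

Let $C=(C_{ab})_{a,b\in I}$ be a generalized Cartan matrix, and let $d_a$ be positive integers such that $B_{ab}=d_aC_{ab}$ is symmetric. We write $a\sim b$ if $C_{ab}<0$, and in that case we set
$$l_{ab}=\operatorname{lcm}(d_a,d_b),\qquad f_{ab}=l_{ab}/d_a,\qquad \kappa_{ab}=-B_{ab}/l_{ab}.$$
These are positive integers, $-C_{ab}=\kappa_{ab}f_{ab}$, and $f_{ab}$ is coprime to $f_{ba}$. We also put
$$\langle n\rangle=\{n-1,n-3,\dots,1-n\},\qquad [n]_z=\sum_{j\in\langle n\rangle}z^j,\qquad C_{ab}(z)=\frac{z^{B_{ab}}-z^{-B_{ab}}}{z^{d_a}-z^{-d_a}}.$$

**Definition 2.1.** The matrix $C$ is *divisibly laced* if, whenever $a\sim b$, one of $C_{ab},C_{ba}$ divides the other. Equivalently, $f_{ab}=1$ or $f_{ba}=1$.

Tamely laced, symmetric and affine matrices are all divisibly laced. The condition also arises in the comparison of deformed Cartan matrices in [FM].

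### 2.2 Quantum affinizations

Fix a realization of $C$, with linearly independent simple roots $\alpha_a$ and with fundamental weights $\Lambda_a$. Let $q\in\mathbb C^\times$ not be a root of unity, and put $q_a=q^{d_a}$. We use the algebra $U_q(\hat{\mathfrak g})$ of [H3, KNS], with $z$ replaced by $z^{-1}$ in the currents. Thus $x_a^\pm(z)=\sum_r x^\pm_{a,r}z^{-r}$, and the defining relations include
$$\phi_a^\pm(z)x_b^-(w)=\gamma_{ab}(z/w)\,x_b^-(w)\phi_a^\pm(z),\qquad \gamma_{ab}(x)=\frac{x-q^{B_{ab}}}{q^{B_{ab}}x-1},\tag{2.1}$$
$$[x_a^+(z),x_b^-(w)]=\delta_{ab}\,\delta(z/w)\,\frac{\phi_a^+(z)-\phi_a^-(z)}{q_a-q_a^{-1}}.\tag{2.2}$$
Rational functions are expanded at $z=\infty$ for $\phi^+$ and at $z=0$ for $\phi^-$.

Let $L(\lambda,\Psi)$ be the simple module of $\ell$-highest weight $(\lambda,\Psi)$. We always assume that
$$\Psi_a(z)=q_a^{\deg P_a}\frac{P_a(q_a^{-1}/z)}{P_a(q_a/z)}$$
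for polynomials $P_a$ with $P_a(0)=1$ and roots in $q^{\mathbb Z}$. Then $L(\lambda,\Psi)$ is integrable and has finite-dimensional weight spaces [H1].

The $q$-character $\chi_q$ of such a module is the sum of the symbols $[\mu,\Phi]$ of its $\ell$-weights, counted with the dimensions of the generalized eigenspaces. Symbols multiply by $[\mu,\Phi][\mu',\Phi']=[\mu+\mu',\Phi\Phi']$. For $r\in\mathbb Z$ we put
$$A_{a,r}^{-1}=\big[-\alpha_a,\ (\gamma_{ba}(z/q^r))_{b\in I}\big].$$

### 2.3 Kirillov–Reshetikhin modules

For $m\ge1$ and $u\in\mathbb Z$, the *Kirillov–Reshetikhin module* $W^{(a)}_m(u)$ is $L(m\Lambda_a,\Psi)$, where $P_a(x)=\prod_{j\in\langle m\rangle}(1-q^{u+d_aj}x)$ and $P_b=1$ for $b\ne a$.

Let $\mathcal L$ be the free abelian group with basis $e_v$, $v\in I\times\mathbb Z$. Define $g(\Psi)\in\mathcal L$ by taking its $(a,r)$-component to be the order of vanishing of $\Psi_a$ at $q^r$. For $W^{(a)}_m(u)$ this vector is
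$$g^{(a)}_m(u)=e_{a,u-d_am}-e_{a,u+d_am}.$$
We also need the *strings*
$$c^{(a)}_m(u)=\sum_{j\in\langle m\rangle}e_{a,u+d_aj},$$
which we identify with their supports.

Our parameter $u$ is $t=\operatorname{lcm}_a(d_a)$ times that of [KNS]. The larger parameter sets allowed there split into copies of $\mathbb Z$, so nothing is lost by taking $u\in\mathbb Z$.

## 3 T-systems

### 3.1 T-systems

A family of invertible elements $X_m$, $m\ge1$, is always extended to $m\in\mathbb Q$ by
$$X_0=1,\qquad X_{-m}=X_m^{-1},\qquad X_m=1\quad(m\notin\mathbb Z).\tag{3.1}$$

**Definition 3.1.** The *T-system* $\mathbb T(C)$ consists of the relations
$$T^{(a)}_m(u-d_a)T^{(a)}_m(u+d_a)=T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)+M^{(a)}_m(u)\tag{3.2}$$
for $a\in I$, $m\ge1$, $u\in\mathbb Z$, where
$$M^{(a)}_m(u)=\prod_{b\sim a}\ \prod_{h\in\langle\kappa_{ab}\rangle}\ \prod_{i,j\in\langle f_{ab}\rangle}T^{(b)}_{k}\Big(u+d_a\frac{i+j}2\Big),\qquad k=\frac{d_am+l_{ab}h+d_a(j-i)/2}{d_b}.$$
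We write $M^{(a)}_m(u)[X]$ when another family $X$ is substituted for $T$.

**Lemma 3.2.**

(1) After cancellation, $M^{(a)}_m(u)$ is a product of variables $T^{(b)}_k(u')$ with $b\sim a$, $k\ge1$ and $|u'-u|\le l_{ab}-d_a$.

(2) For fixed $b\sim a$, summing over these factors gives
$$\sum z^{u'}\big(z^{d_bk}-z^{-d_bk}\big)=z^u[m]_{z^{d_a}}\big(z^{-B_{ab}}-z^{B_{ab}}\big).$$

*Proof.* (1) Put $\mu=(m+(j-i)/2)/f_{ab}$, so that $k=f_{ba}(\mu+h)$. By coprimality, $k$ is an integer exactly when $\mu$ is. In that case $\mu\ge0$, since $|j-i|/2<f_{ab}$. As $h$ varies, each negative value of $\mu+h$ cancels against its opposite. The bound on $u'$ follows from $|i+j|/2\le f_{ab}-1$.

(2) The summand is odd in $k$, so we may sum before cancelling. It equals
$$z^{u+d_am+l_{ab}h+d_aj}-z^{u-d_am-l_{ab}h+d_ai}.$$
The condition $\mu\in\mathbb Z$ pairs the values of $i$ bijectively with those of $j$. The sum is therefore $z^u(z^{d_am}-z^{-d_am})[\kappa_{ab}]_{z^{l_{ab}}}[f_{ab}]_{z^{d_a}}$, which is the stated expression. ∎

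**Example 3.3.**

(1) Suppose $\kappa_{ab}=1$. If $d_b\mid d_a$, then $b$ contributes $T^{(b)}_{md_a/d_b}(u)$. If $d_a=1$ and $m=d_bk+j$ with $0\le j<d_b$, it contributes
$$\prod_{i\in\langle j\rangle}T^{(b)}_{k+1}(u+i)\prod_{i\in\langle d_b-j\rangle}T^{(b)}_k(u+i).$$
So for tamely laced $C$ we recover the system of [H3, KNS].

(2) If $d_a=d_b$ and $C_{ab}=-\kappa$, then $b$ contributes $\prod_kT^{(b)}_k(u)$, where $k=|m-\kappa|+1,|m-\kappa|+3,\dots,m+\kappa-1$. This is the Clebsch–Gordan rule.

### 3.2 T-system and $q$-characters

Write $\chi^{(a)}_m(u)=\chi_q(W^{(a)}_m(u))$ and
$$\Delta^{(a)}_m(u)=\chi^{(a)}_m(u-d_a)\chi^{(a)}_m(u+d_a)-\chi^{(a)}_{m-1}(u)\chi^{(a)}_{m+1}(u).$$
The weight $\lambda_a=\sum_bC_{ba}\Lambda_b-\alpha_a$ vanishes on all coroots, so $[m\lambda_a,1]$ is the $q$-character of a one-dimensional module. Such factors are present in [H3] and suppressed in [KNS].

**Theorem 3.4.** Let $C$ be any symmetrizable generalized Cartan matrix.

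(1) If $C$ is divisibly laced, then for all $a,m,u$,
$$\Delta^{(a)}_m(u)=[m\lambda_a,1]\;M^{(a)}_m(u)[\chi].$$
Moreover, $M^{(a)}_m(u)[\chi]$ and $\chi^{(a)}_{m-1}(u)\chi^{(a)}_{m+1}(u)$ are $q$-characters of simple modules.

(2) If $C$ is not divisibly laced, then some $\Delta^{(a)}_m(u)$ is not a product of a symbol $[\mu,\Phi]$ and finitely many integer powers of the $\chi^{(b)}_k(u')$.

The proof is given in Section 7.

## 4 Y-systems

### 4.1 Y-systems

**Definition 4.1.** The *Y-system* $\mathbb Y(C)$ consists of the relations
$$Y^{(a)}_m(u-d_a)Y^{(a)}_m(u+d_a)=\frac{Z^{(a)}_m(u)}{\big(1+Y^{(a)}_{m-1}(u)^{-1}\big)\big(1+Y^{(a)}_{m+1}(u)^{-1}\big)}\tag{4.1}$$
for $a\in I$, $m\ge1$, $u\in\mathbb Z$. In the denominator $Y^{(a)}_0(u)^{-1}=0$. The numerator is
$$Z^{(a)}_m(u)=\prod_{b\sim a}\ \prod_{h\in\langle\kappa_{ab}\rangle}\ \prod_{i,j\in\langle f_{ba}\rangle}N^{(b)}_{k}\Big(u+d_b\frac{i+j}2\Big),\qquad k=\frac{d_am+l_{ab}h+d_b(j-i)/2}{d_b},$$
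where the family $N^{(b)}_k(u)=1+Y^{(b)}_k(u)$, $k\ge1$, is extended by (3.1).

For tamely laced $C$ this is the Y-system of [KNS]. For $A_1^{(1)}$ we have $Z^{(0)}_m(u)=N^{(1)}_{m-1}(u)N^{(1)}_{m+1}(u)$.

### 4.2 Relation between T and Y-systems

Let $R$ be a commutative ring with identity. A *solution* of $\mathbb T(C)$ in $R$ is required to consist of units. For a solution of $\mathbb Y(C)$, all $Y^{(a)}_m(u)$ and $1+Y^{(a)}_m(u)$ are required to be units. We omit the superscript $(a)$ and the argument $u$ when they are clear.

**Lemma 4.2.** Let $T,Y$ be families in $R^\times$ such that
$$T_m(u-d_a)T_m(u+d_a)=(1+Y_m)\,T_{m-1}T_{m+1}\tag{4.2}$$
for all $a,m,u$. Put $E_m=Y_mT_{m-1}T_{m+1}/M_m$ and $E_0=1$. Then $Y$ solves $\mathbb Y(C)$ if and only if, for all $a,m,u$,
$$E_m(u-d_a)E_m(u+d_a)=E_{m-1}E_{m+1}.\tag{4.3}$$

*Proof.* Define $T_a:\mathbb Z^2\to R^\times$ by $T_a(u-d_am,u+d_am)=T^{(a)}_m(u)$ for $m\in\mathbb Z$, and by $T_a=1$ at all other points. Define $N_a$ in the same way. We write the group $R^\times$ additively for the moment. Let $\xi,\eta$ be the unit shifts in the two arguments, and put
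$$\square_a=(\xi^{d_a}-\xi^{-d_a})(\eta^{d_a}-\eta^{-d_a}),\qquad G_{ab}=[\kappa_{ab}]_{(\eta/\xi)^{l_{ab}}}\,[f_{ab}]_{\xi^{d_a}}\,[f_{ab}]_{\eta^{d_a}}.$$
Then
$$\square_aG_{ab}=[\kappa_{ab}]_{(\eta/\xi)^{l_{ab}}}(\xi^{l_{ab}}-\xi^{-l_{ab}})(\eta^{l_{ab}}-\eta^{-l_{ab}})=G_{ba}\square_b.$$

These operators are symmetric in $\xi,\eta$. They therefore preserve the class of functions that are odd under $(r,s)\mapsto(s,r)$ and trivial on the diagonal. Hence (4.2) gives $\square_bT_b=N_b$ on all of $\mathbb Z^2$, and the formula for $M_m$ gives the identity element at $m=0$.

At the point $(u-d_am,u+d_am)$, the functions $\sum_{b\sim a}G_{ab}T_b$ and $\sum_{b\sim a}G_{ba}N_b$ take the values $M^{(a)}_m(u)$ and $Z^{(a)}_m(u)$. In multiplicative notation we obtain
$$M_m(u-d_a)M_m(u+d_a)=Z_m\,M_{m-1}M_{m+1},\qquad M_0=1.$$
By (4.2) we also have $T_m(u-d_a)T_m(u+d_a)=E_m(1+Y_m^{-1})M_m$ for $m\ge0$. Together these give
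$$\frac{E_m(u-d_a)E_m(u+d_a)}{E_{m-1}E_{m+1}}=\frac{Y_m(u-d_a)Y_m(u+d_a)(1+Y_{m-1}^{-1})(1+Y_{m+1}^{-1})}{Z_m}.\qquad∎$$

**Theorem 4.3.** Let $C$ be any symmetrizable generalized Cartan matrix.

(1) If $T$ solves $\mathbb T(C)$ in $R$, then
$$Y^{(a)}_m(u)=\frac{M^{(a)}_m(u)}{T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)}\tag{4.4}$$
solves $\mathbb Y(C)$ in $R$.

(2) The following are equivalent:

- (i) For every $R$, every solution of $\mathbb Y(C)$ in $R$ arises by (4.4) from a solution of $\mathbb T(C)$ in $R$.
- (ii) The Laurent polynomial $\det C(z)$ is nonzero and has leading coefficient $\pm1$.

*Proof.* (1) Relation (4.2) holds and $E=1$, so Lemma 4.2 applies.

(2) Let $Y$ be a solution. As in [IIKNS, KNS], any choice of the units $T^{(a)}_1(u)$ extends uniquely to a family $T$ satisfying (4.2). This family satisfies (3.2) and (4.4) exactly when $E=1$. By (4.3), that happens exactly when all $E^{(a)}_1(u)$ equal $1$.

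Write $(R^\times)^{I\times\mathbb Z}$ additively, with $z$ acting as the shift in $u$. Changing $T_1^{(a)}$ by $x_a$ changes $T_m^{(a)}$ by $[m]_{z^{d_a}}x_a$. By Lemma 3.2(2), it changes $E_1^{(a)}$ by $\sum_bC_{ba}(z)x_b$. Hence
$$Y\text{ arises by (4.4)}\iff E_1\in{}^tC(z)\,(R^\times)^{I\times\mathbb Z}.\tag{4.5}$$

*(ii) implies (i).* Since $C(z)=C(z^{-1})$, both extreme coefficients of $\det C(z)$ are $\pm1$. An equation $\det C(z)\,x=x'$ in $(R^\times)^{\mathbb Z}$ can thus be solved recursively in both directions. The adjugate formula then shows that ${}^tC(z)$ is surjective.

*(i) implies (ii).* We construct a particular solution, in the spirit of the canonical solutions of [KNT]. Let $R$ be the ring of series $\sum_{k\ge k_0}P_k$, where $P_k\in\mathbb Z[y_v^{\pm1}\mid v\in I\times\mathbb Z]$ is homogeneous of degree $k$. Consider the equations
$$Y^{(a)}_m(u)=\frac{y^{c^{(a)}_m(u)}M^{(a)}_m(u)}{T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)},\qquad T^{(a)}_m(u)=\prod_{k,u'}\big(1+Y^{(a)}_k(u')\big).$$
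The product runs over the strings $c^{(a)}_k(u')$ that contain $(a,u+d_am)$ but not $(a,u-d_am)$. There are finitely many such strings of each length $k$, and $Y_k$ starts in degree $k$. So these equations determine, degree by degree, a family $T$ with lowest terms $1$.

The ratio $T_m(u-d_a)/T_{m-1}(u)$ is the product over strings with lowest point $u-d_a(m-1)$ and length at least $m$. The ratio $T_{m+1}(u)/T_m(u+d_a)$ is the same product with length at least $m+1$. Hence (4.2) holds. Also $E_m=y^{c_m}$ satisfies (4.3), so $Y$ solves $\mathbb Y(C)$.

The lowest term of a unit of $R$ has the form $\pm y^n$, and taking $n$ defines a homomorphism $R^\times\to\mathcal L$. It sends $E^{(a)}_1(u)$ to $e_{a,u}$. Identify $\mathcal L$ with $\mathbb Z[z^{\pm1}]^I$. By (i) and (4.5), the map $C(z):\mathcal L\to\mathcal L$ has a left inverse as a homomorphism of abelian groups.

Thus $\det C(z)\neq0$, and the cokernel of $C(z)$ is free abelian. It has finite rank, being a finitely generated torsion $\mathbb Z[z^{\pm1}]$-module. If $z$ acts on it by the integer matrix $H$, then it is presented both by $C(z)$ and by $z-H$. Comparing Fitting ideals gives $\det C(z)=\pm z^k\det(z-H)$ for some $k$, which proves (ii). ∎

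**Example 4.4.** Condition (ii) holds if $\min(|C_{ab}|,|C_{ba}|)=1$ for all $a\sim b$. Indeed, then $|B_{ab}|<d_a+d_b$ for $a\ne b$, so the diagonal term alone has the top degree in the determinant. This contains [KNS, Theorem 4.4]. The condition fails for $A_1^{(1)}$, where $\det C(z)=0$. It also fails for the $3\times3$ matrix with all off-diagonal entries $-3$, where the leading coefficient is $-2$.

## 5 Restricted T and Y-systems

Fix an integer $\ell\ge2$ and put $t_a=t/d_a$.

**Definition 5.1.** The *level $\ell$ systems* $\mathbb T_\ell(C)$ and $\mathbb Y_\ell(C)$ are the relations (3.2) and (4.1) for variables with $1\le m<t_a\ell$. For $X=T$ and $X=N$, convention (3.1) is supplemented by
$$X^{(a)}_{t_a\ell}=1,\qquad X^{(a)}_{m+2t_a\ell}=X^{(a)}_m.$$
In the denominator of (4.1) we put $Y^{(a)}_{t_a\ell}(u)^{-1}=0$.

**Theorem 5.2.** For every symmetrizable $C$, formula (4.4) takes solutions of $\mathbb T_\ell(C)$ to solutions of $\mathbb Y_\ell(C)$.

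*Proof.* The functions $T_a$ in the proof of Lemma 4.2 are now also odd under $(r,s)\mapsto(s-2t\ell,r+2t\ell)$ and trivial on the axis of this reflection. The reflection interchanges $\xi$ and $\eta$. Hence $\square_bT_b=N_b$ still holds everywhere, and $M_{t_a\ell}=1$. The same computation applies with $E=1$. ∎

## 6 $q$-characters from cluster algebras

In this section $C$ is any symmetrizable matrix, $L=L(\lambda,\Psi)$ and $g=g(\Psi)$.

Let $Q$ be the quiver on $I\times\mathbb Z$ with an arrow $(a,r)\to(b,r-B_{ab})$ whenever $B_{ab}\ne0$, including $a=b$ (cf. [HL]). It has no loops or oriented 2-cycles. Put $\mathsf B_{vw}=\#(v\to w)-\#(w\to v)$. By (2.1), the vector of orders of vanishing of $A_v^{-1}$ is $\mathsf Be_v$.

### 6.1 A residue formula

Put $\zeta_{vw}(s)=s^{\#(v\to w)-\delta_{vw}}$. Let $\mathbf v=(v_1,\dots,v_N)$ and $\mathbf v'$ be sequences of vertices with the same *content* $n=\sum_k e_{v_k}$. For polynomials $P,P'$ in $N$ variables, set
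$$J=\sum_\sigma\oint P(s)P'(s')\prod_ks_k^{g_{v_k}}\prod_{\substack{j<k\\ \sigma(j)<\sigma(k)}}\frac{\zeta_{v_kv_j}(s_j-s_k)}{\zeta_{v_jv_k}(s_k-s_j)}.\tag{6.1}$$
Here $\sigma$ runs over the permutations with $v'_{\sigma(k)}=v_k$, and $s'_{\sigma(k)}=s_k$. The symbol $\oint$ means integration against $\prod_k ds_k/2\pi\sqrt{-1}$ over small circles $|s_1|<\dots<|s_N|$.

The decomposition and part (1) of the next lemma are a form of results in [Ne1, Ne2]. We include a proof in our setting.

**Lemma 6.1.** There is a decomposition $L=\bigoplus_{n\in\mathcal L,\,n\ge0}L_n$, where $L_n$ has generalized $\ell$-weight $[\lambda,\Psi]\prod_vA_v^{-n_v}$, with the following properties.

(1) If all the numbers (6.1) of content $n$ vanish, then $L_n=0$.

(2) If $n_v=0$ and $p=-(g+\mathsf Bn)_v>0$, then $(1+y)^p$ divides $\sum_k\dim L_{n+ke_v}\,y^k$.

*Proof. Step 1: the pairing.* Let $\Omega$ be a highest weight vector and $\Omega^*$ the dual functional. For $\mathbf a,\mathbf a'\in I^N$, associate with the monomial $z_1^{r_1}\cdots z_N^{r_N}$ the vector $x^-_{a_N,r_N}\cdots x^-_{a_1,r_1}\Omega$ and the functional $\Omega^*x^+_{a'_1,r_1}\cdots x^+_{a'_N,r_N}$. Extend linearly to Laurent polynomials. These vectors span $L$, and the functionals separate its points because $L$ is simple.

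By (2.1) and (2.2), the functional of $P'$ takes the following value on the vector of $P$, up to the factor $\prod_k(q_{a_k}-q_{a_k}^{-1})^{-1}$:
$$\sum_{\sigma:\,a'_{\sigma(k)}=a_k}\int P(z)P'(z')\prod_k\Psi_{a_k}(z_k)\prod_{\substack{j<k\\ \sigma(j)<\sigma(k)}}\gamma_{a_ka_j}(z_k/z_j)\prod_k\frac{dz_k}{2\pi\sqrt{-1}\,z_k}.$$
Here $z'_{\sigma(k)}=z_k$, and $z_k$ runs over the boundary of the annulus $R_k^{-1}<|z_k|<R_k$, with $1\ll R_1\ll\dots\ll R_N$. The permutation $\sigma$ records which $x^+$ is contracted with which $x^-$.

Shrink the contours of $z_1,z_2,\dots$ in turn onto the poles. The result is a finite sum of integrals over circles $z_k=q^{r_k}e^{s_k}$, with $|s_1|<\dots<|s_N|$ small. Grouping terms by the content of $v_k=(a_k,r_k)$ writes the pairing as $\sum_n(\,,)_n$.

*Step 2: the decomposition.* Let $h_{a,i}$, $i\in\mathbb Z$, be multiplication by $\sum_{k:a_k=a}z_k^i$. These commuting operators are self-adjoint for the pairing, so they act on $L$.

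Each local integrand is a holomorphic function times a homogeneous rational function of $s$. Its integral depends on only finitely many Taylor coefficients. So $(\,,)_n$ is annihilated by a power of the maximal ideal generated by the elements $h_{a,i}-\sum_rn_{a,r}q^{ri}$. These ideals are distinct for distinct $n$.

Hence $L$ is the direct sum of the corresponding generalized eigenspaces $L_n$, and $(\,,)_n=0$ implies $L_n=0$. The current $\phi^\pm_b(z)$ acts by multiplication by $\Psi_b(z)\prod_k\gamma_{ba_k}(z/z_k)$. This gives the $\ell$-weight of $L_n$.

*Step 3: proof of (1).* For $v=(a,r)$ and $w=(b,r')$, write
$$\gamma_{ab}(q^{r-r'}e^s)=U_{vw}(s)\,\zeta_{vw}(-s)/\zeta_{wv}(s).$$
Then $U_{vw}$ is holomorphic and nonzero at $0$, with $U_{vw}(s)U_{wv}(-s)=1$ and $U_{vv}(0)=1$. Order the vertices, and let $\omega_{vw}$ be $U_{vw}$, $U_{vv}^{1/2}$ or $1$ according as $v<w$, $v=w$ or $v>w$. Then $U_{vw}(s)=\omega_{vw}(s)/\omega_{wv}(-s)$. The product of the factors $U$ in the integrand is therefore
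$$\prod_{j<k}\omega_{v_kv_j}(s_k-s_j)\cdot\prod_{j<k}\omega_{v'_jv'_k}(s'_j-s'_k)^{-1}.$$
Absorb the first product and the unit parts of the $\Psi_{a_k}$ into $P$, and the second product into $P'$. Every value of $(\,,)_n$ is then a sum of numbers (6.1).

*Step 4: proof of (2).* Let $v=(a,r)$. For $b\neq a$, the operators $h_{b,i}$ commute with $x^-_a(z)$ by definition, and with $x_a^+(z)$ by adjointness. So the sum of the $L_{n'}$ with $n'=n$ outside $\{a\}\times\mathbb Z$ is a module over $U_{q_a}(\widehat{\mathfrak{sl}}_2)$. It is finite-dimensional by integrability, and distinct $n'$ have distinct $\ell$-weights for this subalgebra.

By [FR], its $q$-character is an integer polynomial in the fundamental characters $\mathsf Y_{r'}(1+A_{a,r'}^{-1})$. Here both $\mathsf Y_{r'}$ and $\mathsf Y_{r'}A_{a,r'}^{-1}$ are rational functions whose only pole is a simple one at $q^{r'}$. Expanding the factors with $r'\ne r$ gives a combination of terms $\mathsf m\,(1+A_v^{-1})^k$, where $\mathsf m$ has a pole of order at most $k$ at $q^r$. Multiplication by $A_v$ does not change the order at $q^r$. So every term contributing to the $\ell$-weights of the $L_{n+je_v}$ has $k\ge p$. ∎

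We put $F_\Psi=\sum_n\dim L_n\,y^n$, so that $\chi_q(L)=[\lambda,\Psi]\,F_\Psi(A^{-1})$. For a full subquiver $S$, the restriction $F_\Psi|_S$ is obtained by setting $y_v=0$ for $v\notin S$.

### 6.2 A bound on the support

Let $S$ be a finite full subquiver of $Q$, and let $\mathcal W$ be any potential on $S$. A *Jacobian module* is a finite-dimensional nilpotent representation of $S$ annihilated by the cyclic derivatives of $\mathcal W$ [DWZ]. Let $\mathbb C_v$ be the simple one at $v$. For a Jacobian module $K$, put
$$p_v^+=\dim\operatorname{Hom}(K,\mathbb C_v),\qquad p_v^-=\dim\operatorname{Ext}^1(K,\mathbb C_v),$$
computed in the category of Jacobian modules.

The next result is an elementary counterpart of the vanishing of critical K-theory away from the critical locus, used in [VV, Nao]. Its proof borrows the idea of cosection localization [KL].

**Proposition 6.2.** Suppose that $g_v\ge p_v^--p_v^+$ for all $v\in S$. If $n$ is supported on $S$ and $L_n\ne0$, then $K$ has a quotient of dimension vector $n$.

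*Proof.* Assume there is no such quotient. We show that every number (6.1) of content $n$ is zero. Absorbing powers of $s_k$ into $P$, we may take $g_v=p_v^--p_v^+$ in (6.1).

Only modules of bounded dimension will occur. We may therefore work over the Jacobian algebra modulo all sufficiently long paths, and take $\mathcal W$ to be finite. Over this finite-dimensional algebra, $K$ has a presentation with $p_v^+$ generators and $p_v^-$ relations at each $v$. Lift the relations to the path algebra.

*Step 1: a tower of projective bundles.* Let $\mathcal X_{\mathbf v}$ parametrize the following data:

- a representation $V$ of $S$, with no relations imposed;
- $p_v^+$ vectors in each $V_v$, which together generate $V$;
- a chain of quotients $V=V^N\to\dots\to V^0=0$ whose $k$-th kernel is one-dimensional and lies at $v_k$.

Given $V^{k-1}$, the choice of $V^k$ is the choice of a hyperplane in the kernel of the surjection
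$$\mathbb C^{p^+_{v_k}}\oplus\bigoplus_{w\to v_k}V^{k-1}_w\longrightarrow V^{k-1}_{v_k}.$$
So $\mathcal X_{\mathbf v}$ is a tower of projective bundles, possibly empty. Let $s_k$ be the first Chern class of $\ker(V^k\to V^{k-1})$. The push-forward formula for projective bundles gives, for every polynomial $f$,
$$\int_{\mathcal X_{\mathbf v}}f(s)=\oint f(s)\prod_ks_k^{-p^+_{v_k}}\prod_{j<k}\zeta_{v_jv_k}(s_k-s_j)^{-1}.\tag{6.2}$$

*Step 2: $J$ as an integral of an Euler class.* Let $\mathcal X\to\mathcal X_{\mathbf v}$ be the bundle of complete flags of graded subspaces $V=\mathcal F_0\supset\dots\supset\mathcal F_N=0$ with $\mathcal F_{k-1}/\mathcal F_k$ at $v'_k$. Put $s'_k=c_1(\mathcal F_{k-1}/\mathcal F_k)$. Let $\mathcal R=\bigoplus_{v\to w}\operatorname{Hom}(V_v,V_w)$, and let $\mathcal R_0$ be the subbundle preserving the flag $\mathcal F$. Set
$$\mathcal E=\mathcal R/\mathcal R_0,\qquad \mathcal E'=\bigoplus_vV_v^{\oplus p_v^-}.$$

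The Chern roots of $\mathcal E$ are the $s'_j-s'_k$ with $j<k$ and $v'_k\to v'_j$. Those of the relative tangent bundle are the $s'_j-s'_k$ with $j<k$ and $v'_j=v'_k$. Hence $P'(s')e(\mathcal E)$ pushes forward to the polynomial
$$\sum_\sigma P'(s')\prod_{j<k}\zeta_{v'_kv'_j}(s'_j-s'_k),\qquad s'_{\sigma(k)}=s_k.$$
Also $e(\mathcal E')=\prod_ks_k^{p^-_{v_k}}$. When these are inserted in (6.2), the factors of the pairs inverted by $\sigma$ cancel. We obtain
$$J=\int_{\mathcal X}P(s)P'(s')\,e(\mathcal E\oplus\mathcal E').$$

*Step 3: a nowhere vanishing section.* Choose a Hermitian metric on $\mathcal R$ and identify $\mathcal E$ with $\mathcal R_0^\perp$. Split the tautological representation as $\rho=\rho_0+\rho_1$, with $\rho_0\in\mathcal R_0$ and $\rho_1\in\mathcal R_0^\perp$.

The fibrewise function $w=\operatorname{tr}\mathcal W$ vanishes at nilpotent representations, so it vanishes at $\rho$ and on $\mathcal R_0$. Define a smooth section $\tau$ of $\mathcal R_0^\perp$ by
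$$(\beta,\tau)=\int_0^1dw_{\rho_0+x\rho_1}(\beta)\,dx\qquad(\beta\in\mathcal R_0^\perp).$$
Then $(\rho_1,\tau)=w(\rho)-w(\rho_0)=0$. So $\rho_1+\tau$ vanishes only where $\rho_1=\tau=0$. At such a point $dw_\rho$ is zero on both $\mathcal R_0$ and $\mathcal R_0^\perp$, which says that $V$ is a Jacobian module.

Evaluating the relations of $K$ on the chosen generators of $V$ gives a section of $\mathcal E'$. At a common zero of the two sections, $V$ would be a quotient of $K$ of dimension vector $n$. Thus $\mathcal E\oplus\mathcal E'$ has a nowhere vanishing section, and $J=0$. Lemma 6.1(1) finishes the proof. ∎

### 6.3 Cluster monomials

Let $\mathcal A_S$ be the cluster algebra with exchange matrix $\mathsf B|_S$, initial variables $x_v$ and principal coefficients $y_v$. Put $\hat y_v=y_v\prod_{w\in S}x_w^{\mathsf B_{wv}}$. A cluster monomial has the form $X=x^{g_X}F_X(\hat y)$ [FZ]. We use two known results.

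**(A)** [BFZ, Corollary 1.9] If the extended exchange matrix has full rank, then an element that is Laurent in one cluster and in all adjacent clusters is Laurent in every cluster. This applies to $\mathcal A_S$.

**(B)** [DWZ, Theorem 5.1 and Proposition 3.2] For each cluster monomial $X$, there are a potential and a Jacobian module $K$ with the following properties. The coefficient of $y^n$ in $F_X$ is the Euler characteristic of the variety of quotients of $K$ of dimension vector $n$. Moreover, $(g_X)_v\ge p_v^--p_v^+$.

In (B) we have dualized the representations of [DWZ], which belong to $S^{\mathrm{op}}$. To obtain the inequality, consider their complex
$$\bigoplus_{v\to w}K_w\xrightarrow{\ \partial\ }\bigoplus_{w\to v}K_w\xrightarrow{\ \pi\ }K_v.$$
Their formula says that $(g_X)_v$ is $\dim\operatorname{coker}\partial-\dim K_v$ plus a nonnegative decoration. An extension of $K$ by $\mathbb C_v$ is a linear form on the middle term that kills $\operatorname{im}\partial$, and it splits exactly when the form factors through $\pi$. So $p_v^-=\dim(\ker\pi/\operatorname{im}\partial)$. Since $p_v^+=\dim\operatorname{coker}\pi$, the inequality follows.

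**Theorem 6.3.** If $g(\Psi)|_S$ is the $g$-vector of a cluster monomial $X$ of $\mathcal A_S$, then $F_\Psi|_S=F_X$.

*Proof.* Take $K$ as in (B). By Proposition 6.2, the exponents of $F_\Psi|_S$ are dimension vectors of quotients of $K$. In particular $X'=x^{g_X}F_\Psi|_S(\hat y)$ is a Laurent polynomial.

The mutation of $x_v$ is $x_v^{-1}(1+\hat y_v)$ times a monomial in the other variables. By Lemma 6.1(2), the coefficient of $x_v^{-p}$ in $X'$ is divisible by $(1+\hat y_v)^p$ for every $p>0$. So $X'$ is Laurent in the adjacent clusters, and by (A) in every cluster.

We conclude with a Newton polytope argument; compare [Q2, LLS]. Take a cluster in which $X$ is a monomial. Give its variables and the $y_v$ real weights that are linearly independent over $\mathbb Q$. Let $\nu$ be the valuation assigning to a Laurent polynomial the least weight of its monomials.

The two monomials in an exchange relation are distinct, so they have distinct values. Hence the values of the variables remain linearly independent after each mutation. It follows that $\nu$ is also computed by least weights in the initial cluster, and that $\theta(n)=\nu(\hat y^n)$ is injective.

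Suppose two submodules of $K$ maximize $\theta(\underline{\dim})$. Then so do their sum and intersection, and injectivity of $\theta$ forces the two submodules to coincide. So exactly one quotient of $K$ minimizes $\theta$, and its dimension vector occurs in $F_X$ with coefficient $1$. Therefore $\nu(X')\ge\nu(X)$.

Thus, in the chosen cluster, every monomial of $X'/X$ has nonnegative weight. The same holds for the opposite weights, so $X'/X$ is constant. Both $F_\Psi|_S$ and $F_X$ have constant term $1$, so $X'=X$. ∎

## 7 T-systems for Kirillov–Reshetikhin modules

Let $F^{(a)}_m(u)$ be the series $F_\Psi$ of $W^{(a)}_m(u)$, and set
$$D^{(a)}_m(u)=F^{(a)}_m(u-d_a)F^{(a)}_m(u+d_a)-F^{(a)}_{m-1}(u)F^{(a)}_{m+1}(u).$$
The two products in $\Delta^{(a)}_m(u)$ have the same highest $\ell$-weight. So $\Delta^{(a)}_m(u)$ is this $\ell$-weight times $D^{(a)}_m(u)$ evaluated at $y_v=A_v^{-1}$.

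### 7.1 Divisibly laced case

*Proof of Theorem 3.4(1).* Let $g(M)$ be the sum of the vectors $g^{(b)}_k(u')$ over the factors of $M^{(a)}_m(u)$. Lemma 3.2(2) gives the components $b\ne a$ of the identity
$$\mathsf B\,c^{(a)}_m(u)=g(M)-g^{(a)}_{m-1}(u)-g^{(a)}_{m+1}(u),\tag{7.1}$$
and its $a$-component is a telescoping sum. The same lemma, as $z\to1$, shows that the indices $k$ of the factors $T^{(b)}_k$ add up to $-mC_{ba}$. Comparing highest $\ell$-weights, we see that it suffices to prove
$$D^{(a)}_m(u)=y^{c^{(a)}_m(u)}\,M^{(a)}_m(u)[F].\tag{7.2}$$

Let $S=I\times[-N,N]$, and restrict all vectors to $S$. For $\tau\in\mathbb Z+\frac12$, let $\mathcal G_\tau$ be the set of nonzero vectors $g^{(b)}_k(u')$ with $|u'-\tau|<d_b$. We prove by descending induction that $\mathcal G_\tau$ is the set of $g$-vectors of a cluster of $\mathcal A_S$ for $-\frac12\le\tau\le N+\frac12$.

*Step 1: the initial cluster.* Let $\tau=N+\frac12$. Then $u'+d_bk>\tau$, so every element of $\mathcal G_\tau$ is a basis vector. Each $e_{b,r}$ with $(b,r)\in S$ occurs: take the least $k$ for which $u'=r+d_bk$ exceeds $\tau$. So $\mathcal G_\tau$ belongs to the initial cluster.

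*Step 2: the vectors to be exchanged.* Let $0\le u\le N$, and let $\mathcal G$ be the set of nonzero $g^{(b)}_k(u')$ with $|u'-u|<d_b$. Then $\mathcal G_{u\pm1/2}$ consists of $\mathcal G$ and the nonzero vectors $g^{(a)}_m(u\pm d_a)$.

If $u+d_a(m-1)>N$, then $g^{(a)}_m(u\pm d_a)=g^{(a)}_{m\mp1}(u)$ on $S$, so this vector adds nothing to $\mathcal G$. Call the remaining pairs $(a,m)$ *active*. For an active pair, $c=c^{(a)}_m(u)$ is supported on $S$. For the standard scalar product, the definitions give
$$c\cdot\mathcal G=0,\qquad c\cdot g^{(b)}_k(u\pm d_b)=\pm\delta_{ab}\delta_{km}.\tag{7.3}$$
For the first equality, note that $c$ is symmetric about $u$ and is supported on $\{a\}\times(u+d_a\mathbb Z)$.

*Step 3: the mutations.* We replace $g^{(a)}_m(u+d_a)$ by $g^{(a)}_m(u-d_a)$, one active pair at a time, and check that each replacement is a mutation.

In the skew-symmetric case, the $c$-vectors of a seed form the basis dual to its $g$-vectors $g_i$ [NZ, Theorem 1.2]. By (7.3), the $c$-vector of the variable being replaced is $c$. The corresponding column $(b_i)$ of the current exchange matrix satisfies $\sum_ib_ig_i=\mathsf B|_S\,c$ [FZ, (6.14)].

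Since $C$ is divisibly laced, $l_{ab}-d_a<d_b$ for all $b\sim a$. By Lemma 3.2(1), every nonzero vector $g^{(b)}_k(u')$ on the right of (7.1) therefore lies in $\mathcal G$. The positive and negative terms belong to different nodes of $I$, so they do not cancel. Thus (7.1) identifies the positive and negative parts of the column $(b_i)$.

The mutation rule of [FZ] now shows that the new $g$-vector is
$$g^{(a)}_{m-1}(u)+g^{(a)}_{m+1}(u)-g^{(a)}_m(u+d_a)=g^{(a)}_m(u-d_a).$$
This completes the induction. By Theorem 6.3, the exchange relation for $F$-polynomials at this mutation is exactly (7.2) restricted to $S$.

*Step 4: conclusion.* Any given pair $(a,m)$ is active at $u=0$ for all large $N$. This proves (7.2) for $u=0$, and translating $S$ gives every $u$.

On each large $S$, the nontrivial factors of $M^{(a)}_m(u)[F]$ come from a single cluster. By Theorem 6.3, their product is the restriction of $F_\Psi$, where $\Psi$ is the product of the highest $\ell$-weights of all the factors. So $M^{(a)}_m(u)[\chi]$ is the $q$-character of a simple module. The same argument applies to $\chi^{(a)}_{m-1}(u)\chi^{(a)}_{m+1}(u)$. ∎

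### 7.2 Nondivisibly laced case

*Proof of Theorem 3.4(2).* Choose $a\sim b$ with $p=f_{ba}\ge2$ and $p'=f_{ab}\ge2$. A *column* of $Q$ is a set $\{a'\}\times(r+2d_{a'}\mathbb Z)$.

*Step 1: a cycle without chords.* Let $d=\gcd(d_a,d_b)$ and $G=\kappa_{ab}pp'$. Put $\mathsf a_k=(a,2dk)$ and $\mathsf b_k=(b,2dk-B_{ab})$. The arrows among these vertices are
$$\mathsf a_k\to\mathsf a_{k-p},\qquad \mathsf b_k\to\mathsf b_{k-p'},\qquad \mathsf a_k\to\mathsf b_k,\qquad \mathsf b_k\to\mathsf a_{k+G}.$$
Consider the full subquiver on the $\mathsf a_k$ with $0\le k<G$ and the $\mathsf b_k$ with $-p'\le k<p$. Each of its vertices has an outgoing arrow, so it contains an oriented cycle. A shortest one, $S$, has no chords and is thus a full subquiver of $Q$.

The cycle contains vertices of both kinds. Number it as $v_1\to\dots\to v_N\to v_1$ so that
$$v_N=\mathsf b_j,\qquad v_1=\mathsf a_{j+G},\ \dots,\ v_m=\mathsf a_k,\qquad v_{m+1}=\mathsf b_k,$$
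where $v_1,\dots,v_m$ all belong to the node $a$. Then $-p'\le j<0\le k<p$ and $p\mid k-j$. Since $0<k-j<p+p'\le pp'$ and $p,p'$ are coprime, we have $p'\nmid k-j$. So **$v_{m+1}$ and $v_N$ lie in different columns**. In particular $N\ge m+2$.

*Step 2: characters on the cycle.* Read indices modulo $N$, write $y_i=y_{v_i}$, and put
$$\Phi_{i,h}=1+y_i+y_iy_{i+1}+\dots+y_i\cdots y_{i+h-1}\qquad(0\le h<N).$$
We claim that
$$F_\Psi|_S=\begin{cases}1,& g|_S\ge0,\\ \Phi_{i,h},& g|_S=e_{v_{i+h}}-e_{v_i},\quad 1\le h<N,\\ \Phi_{i,N-1},& g|_S=-e_{v_i}.\end{cases}\tag{7.4}$$

Take the cycle itself as the potential, so that all paths of length $N-1$ vanish. The first case is Proposition 6.2 with $K=0$.

For the other cases, let $K$ be uniserial of length $h$ with top at $v_i$, where $h=N-1$ in the third case. It has one generator at $v_i$. It has one relation, at $v_{i+h}$, if $h<N-1$, and none if $h=N-1$. So Proposition 6.2 allows only the monomials of $\Phi_{i,h}$. Applying Lemma 6.1(2) successively at $v_i,\dots,v_{i+h-1}$, with pole order $1$ each time, shows that all their coefficients equal $1$. This proves (7.4).

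*Step 3: unique factorization.* Choose $u$ with $c^{(a)}_m(u)=e_{v_1}+\dots+e_{v_m}$. The vertices $(a,u\pm d_a(m+1))$ are not in $S$, since they would give a second arrow into $v_1$ or out of $v_m$. By (7.4),
$$D^{(a)}_m(u)|_S=\Phi_{1,N-1}-\Phi_{1,m-1}=y_1\cdots y_m\,\Phi_{m+1,N-1-m}.\tag{7.5}$$

The $\Phi_{i,h}$ with $h\ge1$ are distinct. They are irreducible, since each has the form $1+y_iP$ with $P$ free of $y_i$. By (7.4), a nontrivial restriction $F^{(b')}_{k'}(u')|_S$ is some $\Phi_{i,h}$ in which either $h=N-1$, or $v_i$ and $v_{i+h}$ lie in the same column. By Step 1, the last factor of (7.5) is not of this form. Hence (7.5) is not a monomial times a product of integer powers of such restrictions.

*Step 4: return to $q$-characters.* The symbols $A_{a,r},A_{b,r}$ are multiplicatively independent, because the corresponding $2\times2$ minor of $C(z)$ takes the value $4-C_{ab}C_{ba}\neq0$ at $z=1$. Weights separate their products from all products that involve other nodes. So the substitution $y_v=A_v^{-1}$ loses no information about the terms in $y_{a,r},y_{b,r}$ alone.

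Suppose that $\Delta^{(a)}_m(u)$ had the form excluded in the theorem. It would have a unique highest term, coming from some monomial $y^n$ of $D^{(a)}_m(u)$. Since $y_1\cdots y_m$ occurs in $D^{(a)}_m(u)$, the vector $n$ would be supported on $\{a\}\times\mathbb Z$. After setting the variables of all nodes other than $a,b$ to zero, $D^{(a)}_m(u)$ would equal $y^n$ times a product of integer powers of the series $F$. Restricting to $S$ contradicts Step 3. ∎

### 7.3 Concluding remarks

Theorem 3.4 is a statement about $q$-characters. We have not constructed the corresponding exact sequences, which [H3] provides in the tamely laced case.

When $C$ is not divisibly laced, the proof of Theorem 4.3 still gives a power series solution of (7.2). By Theorem 3.4(2), this solution is not the family of Kirillov–Reshetikhin characters. We do not know whether it consists of the characters of larger, nonsimple modules.

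## References

[BFZ] Berenstein A., Fomin S., Zelevinsky A., Cluster algebras III: Upper bounds and double Bruhat cells, *Duke Math. J.* 126 (2005).

[DWZ] Derksen H., Weyman J., Zelevinsky A., Quivers with potentials and their representations II: Applications to cluster algebras, *J. Amer. Math. Soc.* 23 (2010).

[FM] Fujita R., Murakami K., Deformed Cartan matrices and generalized preprojective algebras II: General type, arXiv:2302.14315.

[FR] Frenkel E., Reshetikhin N., The $q$-characters of representations of quantum affine algebras and deformations of W-algebras, *Contemp. Math.* 248 (1999).

[FZ] Fomin S., Zelevinsky A., Cluster algebras IV: Coefficients, *Compos. Math.* 143 (2007).

[H1] Hernandez D., Representations of quantum affinizations and fusion product, *Transform. Groups* 10 (2005).

[H2] Hernandez D., The Kirillov–Reshetikhin conjecture and solutions of T-systems, *J. Reine Angew. Math.* 596 (2006).

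[H3] Hernandez D., Drinfeld coproduct, quantum fusion tensor category and applications, *Proc. London Math. Soc.* 95 (2007).

[HL] Hernandez D., Leclerc B., A cluster algebra approach to $q$-characters of Kirillov–Reshetikhin modules, *J. Eur. Math. Soc.* 18 (2016).

[IIKNS] Inoue R., Iyama O., Kuniba A., Nakanishi T., Suzuki J., Periodicities of T-systems and Y-systems, *Nagoya Math. J.* 197 (2010).

[KKOP] Kashiwara M., Kim M., Oh S.-j., Park E., Monoidal categorification and quantum affine algebras II, *Invent. Math.* 236 (2024).

[KL] Kiem Y.-H., Li J., Localizing virtual cycles by cosections, *J. Amer. Math. Soc.* 26 (2013).

[KNS] Kuniba A., Nakanishi T., Suzuki J., T-systems and Y-systems for quantum affinizations of quantum Kac–Moody algebras, *SIGMA* 5 (2009), 108.

[KNT] Kuniba A., Nakanishi T., Tsuboi Z., The canonical solutions of the Q-systems and the Kirillov–Reshetikhin conjecture, *Comm. Math. Phys.* 227 (2002).

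[LLS] Lee K., Li L., Schiffler R., Newton polytopes of rank 3 cluster variables, arXiv:1910.14372.

[Nao] Naoi K., Critical K-theory, snake modules, and minimal affinizations, arXiv:2612.05138.

[Ne1] Neguţ A., Category $\mathcal O$ for quantum loop algebras, arXiv:2501.00724.

[Ne2] Neguţ A., $q,t$-characters via shuffle algebras, arXiv:2612.11690.

[Nj] Nakajima H., $t$-analogs of $q$-characters of Kirillov–Reshetikhin modules of quantum affine algebras, *Represent. Theory* 7 (2003).

[Nk] Nakanishi T., T-systems, Y-systems, and cluster algebras: Tamely laced case, arXiv:1003.1180.

[NZ] Nakanishi T., Zelevinsky A., On tropical dualities in cluster algebras, *Contemp. Math.* 565 (2012).

[Q1] Qin F., Triangular bases in quantum cluster algebras and monoidal categorification conjectures, *Duke Math. J.* 166 (2017).

[Q2] Qin F., Bases for upper cluster algebras and tropical points, *J. Eur. Math. Soc.* 26 (2024).

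[VV] Varagnolo M., Vasserot E., Non symmetric quantum loop groups and K-theory, preprint, 2023.
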